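\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathsf R}
\newcommand{\Z}{\mathsf Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Exotic Quasi-Invertible Bi-Lipschitz Homogeneous Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freeman and Le Donne conjectured that a connected, locally compact, uniformly bi-Lipschitz homogeneous, and quasi-invertible metric space is bi-Lipschitz equivalent to a snowflake of the boundary of a rank-one symmetric space. We disprove this conjecture with a continuum of pairwise inequivalent geodesic planes. The same examples show that a bi-Lipschitz homogeneous geodesic surface need not be locally bi-Lipschitz Euclidean, and that a $3$-point uniformly strongly quasi-M\"obius homogeneous $2$-sphere need not be bi-Lipschitz equivalent to a snowflake of the round sphere.
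\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the bi-Lipschitz characterization of boundaries of rank-one symmetric spaces of non-compact type. With one point removed, such a boundary is a Heisenberg group $\mathbb H^n_{\mathsf K}$ over a real normed division algebra $\mathsf K$, carrying a visual distance $\rho$. The case $\mathsf K=\R$ is Euclidean space. Freeman and Le Donne proved that the snowflakes $(\mathbb H^n_{\mathsf K},\rho^\alpha)$ are the only connected, locally compact metric spaces that are isometrically homogeneous and invertible \cite[Theorem 1.2]{FL}. They proposed the following coarse version.

\begin{conjecture}[{\cite[Conjecture 1.1]{FL}}]\label{conj}
Every connected, locally compact, uniformly bi-Lipschitz homogeneous, and quasi-invertible metric space is bi-Lipschitz equivalent to some $(\mathbb H^n_{\mathsf K},\rho^\alpha)$ with $0<\alpha\le1$.
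\end{conjecture}

Their main result in this direction \cite[Theorem 1.8]{FL} shows that such a space is Ahlfors regular if it contains a non-degenerate curve, and confirms the conjecture if it also has a cut point. Freeman \cite[Theorem 1.3]{F14}, building on Kinneberg \cite{Kin}, showed that a proper space satisfying the hypotheses is bi-Lipschitz equivalent to $\R^n$ if its Hausdorff and topological dimensions both equal $n$. There are further rigidity results when the homogeneity comes from a uniformly bi-Lipschitz \emph{group} \cite{F13}.

For surfaces there is an older problem. Laakso \cite{Laa} constructed geodesic planes with good geometry that are not bi-Lipschitz Euclidean. Le Donne \cite{LD} asked whether local bi-Lipschitz homogeneity forces a geodesic surface to be locally bi-Lipschitz Euclidean, and proved that it forces local doubling.

\subsection{Results}
We show that Conjecture~\ref{conj} is false.

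\begin{theorem}\label{main}
For every sufficiently small $\ep>0$ there is a proper geodesic metric space $X_\ep$, quasisymmetric to $\R^2$, with the following properties.
\begin{enumerate}
\item $X_\ep$ is uniformly bi-Lipschitz homogeneous.
\item $X_\ep$ is quasi-invertible.
\item No non-empty open subset of $X_\ep$ is bi-Lipschitz homeomorphic to an open subset of a snowflake of $\R^2$, or of a snowflake of $X_{\ep'}$ with $\ep'\ne\ep$.
\item $X_\ep$ is Ahlfors $Q$-regular, with $2<Q\le 2/(1-\ep/\log2)$.
\end{enumerate}
\end{theorem}

Snowflakes include the trivial one. Since $\R^2$ is the only $\mathbb H^n_{\mathsf K}$ of topological dimension two, each $X_\ep$ is a counterexample to Conjecture~\ref{conj}. It also answers Le Donne's question in the negative. By the results quoted above, there is no counterexample among manifolds of lower dimension, and the excess $Q-2$, which tends to zero with $\ep$, cannot be made zero.

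The compactified spaces give a negative answer to \cite[Question 1.10]{FL}.

\begin{corollary}\label{sphere}
There is a $3$-point uniformly strongly quasi-M\"obius homogeneous metric $2$-sphere that is not bi-Lipschitz equivalent to any snowflake of the round sphere.
\end{corollary}

The distance on $X_\ep$ is obtained by weighting the Euclidean one with a lacunary series in each coordinate, in the manner of a Riesz product. The evident maps respecting this weight are the \emph{split} maps $(\varphi(x),\psi(y))$ and $(\psi(y),\varphi(x))$, where $\varphi,\psi$ are dyadic piecewise linear maps as in Thompson's groups. These are far too few for our purposes. However, Kleiner, M\"uller, Sz\'ekelyhidi, and Xie \cite{KMSX} discovered that a planar bi-Lipschitz map can have split differential almost everywhere without being split. That phenomenon is the starting point of our construction. We do not use their theorem, because we must also control the map at every scale near its singular set. We instead give a direct iteration in the spirit of convex integration \cite{MS}. At each stage we insert pieces on which the map is split, and we reset the differential on all of the remaining set.

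Our method leaves the following open. The first part includes the case of Carnot groups raised in \cite{FL}.

\begin{question}
Does Conjecture~\ref{conj} hold for isometrically homogeneous spaces? Are there counterexamples homeomorphic to $\R^n$ for $n\ge3$?
\end{question}

\subsubsection*{Structure of the paper}
Section~\ref{S2} defines the distances and tells them apart. Section~\ref{S3} shows how to correct a suitable quasiconformal map to a bi-Lipschitz map of the new distance. Section~\ref{S4} applies this correction and proves Theorem~\ref{main} and Corollary~\ref{sphere}.

\subsection{Terminology}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Following \cite{FL}, a space $(X,d)$ is \emph{uniformly bi-Lipschitz homogeneous} if, for some $L$, any point can be sent to any other by an $L$-bi-Lipschitz self-homeomorphism. It is \emph{quasi-invertible} if, for some $o\in X$, there is a self-homeomorphism $\iota$ of $X\setminus\{o\}$ with
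\[d(\iota(p),\iota(q))\simeq \frac{d(p,q)}{d(o,p)\,d(o,q)}.\]
A homeomorphism is \emph{strongly quasi-M\"obius} if it changes cross-ratios by a bounded factor. The homogeneity in Corollary~\ref{sphere} means that any ordered triple of distinct points can be sent to any other by such a map, with a uniform bound.

Balls $B(p;r)$ are Euclidean. Quasiconformality always refers to the Euclidean distance, and either orientation is allowed. We use the analytic definition and the following standard results; see \cite[Chapter 3]{AIM}.

\begin{fact}\label{qc}
A $K$-quasiconformal self-homeomorphism of $\R^2$ is quasisymmetric, with control depending only on $K$. Any sequence of such maps that agree at two points has a subsequence converging locally uniformly to such a map. A quasisymmetric homeomorphism between open subsets of $\R^2$ is differentiable, with invertible differential, almost everywhere.
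\end{fact}

\section{Dyadic Deformations of the Plane}\label{S2}

\subsection{The distances}
Let $w(t)=\dist(t,\Z)$. For $p=(p_1,p_2)\in\R^2$ and $r>0$, put
\[\ell(p,r)=\sum_{n\in\Z,\ 2^n\ge r}\bigl(w(2^{-n}p_1)+w(2^{-n}p_2)\bigr).\]
Since $w$ is $1$-Lipschitz and $0\le w\le 1/2$, the sum converges, and for $r\le R$ we have
\begin{equation}\label{ell}
0\le\ell(p,r)-\ell(p,R)\le1+\log_2\frac Rr,\qquad |\ell(p,r)-\ell(q,r)|\le\frac{3|p-q|}r.
\end{equation}
In particular,
\begin{equation}\label{coarse}
\ell(p,r)=\ell(q,s)+O(1)\quad\text{whenever } r\simeq s\gtrsim|p-q|.
\end{equation}
For $0\le\ep\le1/4$ define $\delta(p,p)=0$ and
\[\delta(p,q)=|p-q|\,e^{\ep\ell(p,|p-q|)}\qquad(p\ne q).\]
Note that $\ell(0,r)=0$, so $\delta(0,p)=|p|$. Also $\delta(2p,2q)=2\delta(p,q)$, and signed permutations of the coordinates preserve both $\ell$ and $\delta$.

\begin{lemma}\label{metric}
There is a proper distance $d_\ep\simeq\delta$ on $\R^2$. The identity from the Euclidean plane to $(\R^2,d_\ep)$ is quasisymmetric and locally H\"older with exponent $1-\ep/\log2$.
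\end{lemma}

\begin{proof}
By \eqref{ell}, for $t\le T$ we have
\begin{equation}\label{growth}
\frac tT\le\frac{te^{\ep\ell(p,t)}}{Te^{\ep\ell(p,T)}}\le2\Bigl(\frac tT\Bigr)^{1-\ep/\log2}.
\end{equation}
Let $d_\ep(p,q)$ be the infimum of $\sum_i\max\{\delta(z_{i-1},z_i),\delta(z_i,z_{i-1})\}$ over finite chains from $p$ to $q$. Then $d_\ep\lesssim\delta$ by \eqref{coarse}. Conversely, let $T=|p-q|$. In any chain, the steps that start in $B(p;T)$ have total Euclidean length at least $T$. By \eqref{coarse} and \eqref{growth}, such a step of length $t$ contributes $\gtrsim\min\{t,T\}e^{\ep\ell(p,T)}$. Hence $d_\ep\gtrsim\delta$. The other claims follow from \eqref{growth} and $\delta(0,p)=|p|$.
\end{proof}

The next lemma is the reason that dyadic split maps respect $\delta$. A \emph{power of two} means $2^n$ with $n\in\Z$.

\begin{lemma}\label{match}
Let $p,q\in\R^2$ and $r,s>0$. Suppose that for $i=1,2$ there are powers of two $a_i\simeq r$ and $b_i\simeq s$ with $q_i/b_i\in\pm p_i/a_i+\Z$. Then, uniformly in $0<\theta\le1$,
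\[\ell(q,\theta s)-\ell(p,\theta r)=\ell(q,s)-\ell(p,r)+O(1).\]
\end{lemma}

\begin{proof}
We have $w(2^kq_i/b_i)=w(2^kp_i/a_i)$ for all integers $k\ge0$. Up to boundedly many terms, both $\ell(q,\theta s)-\ell(q,s)$ and $\ell(p,\theta r)-\ell(p,r)$ are the sum of these numbers over $i=1,2$ and $0\le k\le\log_2(1/\theta)$.
\end{proof}

For an injective map $F$ write $\Delta_F(p,q)=\delta(F(p),F(q))/\delta(p,q)$.

\begin{lemma}\label{spread}
Let $F:\R^2\to\R^2$ be $K$-quasiconformal. If $|p-q|\simeq|p'-q'|\gtrsim|p-p'|$, then $\Delta_F(p,q)\simeq\Delta_F(p',q')$. The constant depends only on $K$ and on the constants in the hypothesis.
\end{lemma}

\begin{proof}
By quasisymmetry, the four image points satisfy a hypothesis of the same form. Apply \eqref{coarse} in the source and in the target.
\end{proof}

\subsection{Inequivalence}
Observe that $d_0$ is the Euclidean distance.

\begin{proposition}\label{distinct}
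Let $a,b>0$ and $\ep,\ep'\in[0,1/4]$. Suppose that a homeomorphism $F$ between non-empty open subsets of $\R^2$ satisfies $d_{\ep'}(F(p),F(q))^b\simeq d_\ep(p,q)^a$. Then $a=b$ and $\ep=\ep'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{metric}, $F$ is quasisymmetric for the Euclidean distance. So it has an invertible differential at some point $p_0$. For an integer $k\ge1$ and a power of two $t$, let
\[\phi(p)=\ell(p,2^{-k}t)-\ell(p,t).\]
This function is $t\Z^2$-periodic and has minimum $0$. Its maximum $M_k$ does not depend on $t$, and $M_k\ge\phi(t/3,t/3)=2k/3$.

Fix a large $C$, depending on $DF(p_0)$. Given $k$, take $t$ sufficiently small. Then both $B=B(p_0;Ct)$ and $F(B)$ contain an axis-parallel square of side $t$. Moreover, $|F(p)-F(q)|\simeq|p-q|$ whenever $p\in B$ and $|p-q|\in\{t,2^{-k}t\}$, with constants independent of $k$. Comparing the hypothesis at these two scales gives
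\[a\bigl(\ep\phi(p)-k\log2\bigr)=b\bigl(\ep'\phi(F(p))-k\log2\bigr)+O(1)\qquad(p\in B).\]
Taking infima over $B$ and letting $k\to\infty$ shows that $a=b$. Taking suprema then gives $(\ep-\ep')M_k=O(1)$, so $\ep=\ep'$.
\end{proof}

\section{Oblique Maps and Their Correction}\label{S3}

\subsection{Oblique pairs}
For a non-empty open set $\Omega\subsetneq\R^2$ put $r_\Omega(p)=\dist(p,\R^2\setminus\Omega)$. Given a quasiconformal $f:\R^2\to\R^2$, define on $\Omega$
\[E(p)=\ell\bigl(f(p),r_{f(\Omega)}(f(p))\bigr)-\ell\bigl(p,r_\Omega(p)\bigr),\qquad\sigma=e^{-\ep E}.\]
One should think of $\sigma(p)$ as the factor by which $f$ must stretch near $p$ in order to preserve $\delta$ at scale $r_\Omega(p)$.

We call $(f,\Omega)$ \emph{oblique} if $f$ is locally Lipschitz in $\Omega$, each entry of $Df$ has a constant sign almost everywhere in $\Omega$, and the product of the four signs is negative. An entry has \emph{range} $[\alpha,\beta]$ if its absolute value lies in $[\alpha\sigma,\beta\sigma]$ almost everywhere in $\Omega$. The pair is \emph{$L$-oblique} if, in addition, every entry has range $[1/L,L]$.

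\begin{proposition}\label{correct}
For every $K_0\ge1$ there is $\ep_0>0$ such that the following holds for $\ep\le\ep_0$. Let $(f_0,\Omega)$ be $100$-oblique, with $f_0$ being $K_0$-quasiconformal. Suppose that $\Omega$ is the complement of one or two points, or the interior of a convex polygon. Then there is a self-homeomorphism $F$ of $\R^2$ that equals $f_0$ outside $\Omega$ and satisfies $\Delta_F(p,q)\simeq1$ for all distinct $p,q\in\overline\Omega$. The constant depends only on $K_0$ and, in the last case, on the polygon.
\end{proposition}

We begin with two observations. First, suppose that $g$ is Lipschitz on a disc and that almost everywhere
\begin{equation}\label{cone}
Dg=\begin{pmatrix}a_1&-a_2\\a_3&a_4\end{pmatrix},\qquad a_1\simeq a_4\simeq s,\quad 0\le a_2,a_3\lesssim s.
\end{equation}
Then $|g(p)-g(q)|\simeq s|p-q|$. Indeed, for almost every $p,q$ we have $g(p)-g(q)=M(p-q)$, where $M$ is the average of $Dg$ along the segment. This matrix again has the form \eqref{cone}, so $\det M\gtrsim s^2$.

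Second, composing $f$ on either side with signed permutations does not affect $\sigma$. In this way we can move any entry of an oblique pair to the upper left corner and make the signs those of \eqref{cone}. In particular, the map of an $L$-oblique pair is locally bi-Lipschitz in $\Omega$. The \emph{inverse pair} $(f^{-1},f(\Omega))$ is therefore oblique, with stretch function $1/(\sigma\circ f^{-1})$. Since the two terms of the determinant have the same sign,
\begin{equation}\label{inverse}
\text{a common range }[\alpha,\beta]\text{ for }Df\text{ gives the range }\Bigl[\frac{\alpha}{2\beta^2},\frac{\beta}{2\alpha^2}\Bigr]\text{ for }Df^{-1}.
\end{equation}

\subsection{Resetting one entry}

\begin{lemma}\label{step}
There is an absolute constant $c\ge2$ with the following property. For each $L\ge1$ there is $K_1(L)$, and for each $K\ge K_1(L)$ there is $\ep_0>0$, such that the following holds for $\ep\le\ep_0$.

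Let $(f,\Omega)$ be oblique, with $f$ being $K$-quasiconformal. Suppose that its entries, listed in any order, have ranges $[\alpha_i,\beta_i]\subset[1/L,L]$, $1\le i\le4$. Let $1/L\le\tau\le\alpha_1/2$. Then there is an oblique pair $(\tilde f,\tilde\Omega)$, with $\tilde f$ being $K$-quasiconformal and $\tilde\Omega\subset\Omega$, such that:
\begin{enumerate}
\item[(a)] $\tilde f=f$ outside $\Omega$, and $r_{\tilde\Omega}\le r_\Omega/10$.
\item[(b)] The first entry of the new pair has range $[\tau/c,c\tau]$, and the others have ranges $[\alpha_i/c,c\beta_i]$.
\item[(c)] If $F$ is $K$-quasiconformal and equals $\tilde f$ outside $\tilde\Omega$, then $\Delta_F(p,q)\simeq1$ whenever $p\ne q$ and $r_{\tilde\Omega}(p)\le|p-q|\le r_\Omega(p)$. The constant depends only on $K$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=(u,v)$, with coordinates $(x,y)$. We may assume that $u_x,-u_y,v_x,v_y$ are positive and that this is the given order of the entries. Put $r=r_\Omega$ and $B_p=B(p;r(p)/2)$.

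By quasisymmetry, $r_{f(\Omega)}(f(q))\simeq\operatorname{diam}f(B_p)$ for $q\in B_p$. By \eqref{coarse}, the oscillation of $E$ on $B_p$ is thus bounded in terms of $K$. Take $\ep_0$ so small that $\sigma$ varies by a factor of at most $2$ on each $B_p$. Then \eqref{cone} gives
\begin{equation}\label{fbl}
|f(q)-f(q')|\simeq\sigma(p)|q-q'|\qquad(q,q'\in B_p),
\end{equation}
with a constant depending only on $L$.

We use small powers of two $h_1\gg h_2\gg h_3$, chosen in this order and depending only on $L$. In Steps 1--3 the implied constants depend on $L$ but not on the $h_i$. To \emph{widen} a range means to enlarge it by an absolute factor at both ends.

\medskip
\emph{Step 1: Replacing $u$ by a staircase.}
Take a Whitney decomposition of $\Omega$ into closed dyadic squares $W_j$ of side $l_j$, with $r/1000\le l_j\le r/100$ on $W_j$. Call two squares neighbors if their concentric dilates $5W_j$ meet. Neighbors have comparable sides, and each square has boundedly many. Let $\sigma_j$ be the value of $\sigma$ at the center of $W_j$, so that $\sigma_j/2\le\sigma\le2\sigma_j$ on $5W_j$. Let $\{\chi_j\}$ be a partition of unity on $\Omega$, with $\chi_j$ supported in $2W_j$ and $|\nabla\chi_j|\lesssim1/l_j$.

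Choose progressions $A_j=\xi_j+h_1l_j\Z$, with $\xi_j\in N^{-1}h_1l_j\Z$, so that distinct neighbors have disjoint progressions. This can be done greedily if $N$ is a large absolute power of two, since each neighbor rules out boundedly many of the $N$ choices. Let $[x]_j$ be the largest element of $A_j$ not exceeding $x$, and set
\[u_j(x,y)=u([x]_j,y)+\tau\sigma_j(x-[x]_j)\quad\text{on }2W_j,\qquad \hat u=\sum_j\chi_ju_j.\]
Then $|u_j-u|\lesssim h_1\sigma_jl_j$.

Let $J_j$ and $J_j^*$ be the projections of $2W_j$ and $4W_j$ to the $y$-axis. A \emph{slit} is a segment $S=\{x_0\}\times J_j\subset2W_j$ with $x_0\in A_j$. Away from the slits, $\hat u$ is locally Lipschitz and
\[\nabla\hat u=\sum_j\chi_j\nabla u_j+\sum_j(u_j-u)\nabla\chi_j.\]
The last sum is $O(h_1\sigma)$. So for small $h_1$, the functions $\hat u_x/\sigma$ and $-\hat u_y/\sigma$ lie in widenings of $[\tau,\tau]$ and $[\alpha_2,\beta_2]$. Since $u_x\ge\tau\sigma_j$ on $5W_j$, the left and right limits of $\hat u$ along a slit satisfy $\hat u^-(y)\le\hat u^+(y)$. These limits are Lipschitz in $y$ and agree at the ends of the slit.

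Distinct slits from equal or neighboring squares have abscissae differing by $\gtrsim h_1l_j$. So for small $h_2$ the rectangles
\[U_S=[x_0-h_2l_j,\,x_0+h_2l_j]\times J_j^*\subset 4W_j\]
are pairwise disjoint. They form a locally finite family in $\Omega$. In the next two steps we work in one $U_S$, and write $s,l,J,J^*$ for $\sigma_j,l_j,J_j,J_j^*$.

\medskip
\emph{Step 2: Making $v$ dyadic along a slit.}
Let $v_0(y)=v(x_0,y)$. Choose powers of two $m_1\in[\alpha_4s/4,\alpha_4s/2]$ and $m_2\in[2\beta_4s,4\beta_4s]$, so that $m_1\le v_0'\le m_2$ on $J^*$.

Define a continuous function $\psi$ on $J^*$ as follows. At the lower endpoint, let $\psi$ be a nearest element of $m_1h_3l\Z$ to $v_0$. On each successive interval of the grid $h_3l\Z$, give $\psi$ the slope $m_2$ if $\psi\le v_0$ at the start of the interval, and the slope $m_1$ otherwise. By induction, $|\psi-v_0|\le m_2h_3l$, and $\psi$ maps grid points into $m_1h_3l\Z$.

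Put $\hat\psi=v_0+\eta(\psi-v_0)$, where $\eta$ is a cutoff function that equals $1$ on $J$, vanishes near the ends of $J^*$, and has $|\eta'|\lesssim1/l$. For small $h_3$ we have $m_1/2\le\hat\psi'\le2m_2$. On $U_S$ set
\[\hat v=\operatorname{median}\Bigl\{v,\ \ \hat\psi(y)+\tfrac14\alpha_3s(x-x_0),\ \ \hat\psi(y)+4\beta_3s(x-x_0)\Bigr\}.\]
Then $\hat v(x_0,y)=\psi(y)$ for $y\in J$. Since $\alpha_3s/2\le v_x\le2\beta_3s$, we have $|\hat v-v|\le|\hat\psi-v_0|$, and $\hat v=v$ wherever $\alpha_3s|x-x_0|\ge4|\hat\psi(y)-v_0(y)|$. For small $h_3$ this includes a neighborhood of $\partial U_S$.

Almost everywhere, $\nabla\hat v$ is the gradient of one of the three functions in the median. Thus $\hat v_x/s$ and $\hat v_y/s$ lie in widenings of $[\alpha_3,\beta_3]$ and $[\alpha_4,\beta_4]$.

\medskip
\emph{Step 3: Opening the slit.}
Choose a power of two $\kappa$ with $h_3\le\kappa s\le2h_3$, and choose $t\in m_1l\Z$ with $|\hat u-t|\lesssim sl$ on $U_S$. Let $\zeta$ be a cutoff function that equals $1$ on $S$, vanishes near $\partial U_S$, and has $|\nabla\zeta|\lesssim1/(h_2l)$. On $U_S\setminus S$ define
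\[\Phi(x,y)=\bigl(x+\kappa\,\zeta(x,y)(\hat u(x,y)-t),\ y\bigr).\]
Then $D\Phi=I+O(h_3/h_2)$. On each horizontal line $\Phi$ is increasing, with a non-negative jump at $S$. Hence $\Phi$ maps $U_S\setminus S$ homeomorphically onto $U_S\setminus\Lambda_S$, where
\[\Lambda_S=\{(x_0+\kappa(\xi-t),\,y): y\in J,\ \hat u^-(y)\le \xi\le\hat u^+(y)\}.\]
We call $\Lambda_S$ a \emph{lens}. It is a continuum of diameter between $2l$ and $3l$. Define
\begin{equation}\label{lens}
\tilde f=(\hat u,\hat v)\circ\Phi^{-1}\ \text{ on }U_S\setminus\Lambda_S,\qquad
\tilde f(x,y)=\Bigl(t+\frac{x-x_0}\kappa,\ \psi(y)\Bigr)\ \text{ on }\Lambda_S.
\end{equation}
The two formulas fit together continuously. The result is Lipschitz on $\Lambda_S$ and on the $\Phi$-images of the two halves of $U_S$, and hence on $U_S$.

Do this for every slit. Put $\tilde f=(\hat u,v)$ on the rest of $\Omega$, put $\tilde f=f$ outside $\Omega$, and let $\tilde\Omega=\Omega\setminus\bigcup_S\Lambda_S$. This set is open and non-empty. Every point of $W_j$ is within $l_j$ of a lens, so (a) holds. Also $\tilde f$ is locally Lipschitz in $\Omega$, and
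\begin{equation}\label{close}
|\tilde f-f|\lesssim h_1\sigma r.
\end{equation}
The four entries of $D(\hat u,\hat v)$ are comparable in absolute value, with a constant depending only on $L$. So if $h_3/h_2$ is small, composing with $\Phi^{-1}$ changes each of them by a factor of at most $2$. Thus $D\tilde f$ has the same signs as $Df$ on $\tilde\Omega$, and it satisfies the bounds in (b) relative to the old function $\sigma$.

\medskip
\emph{Step 4: The map $\tilde f$ is $K$-quasiconformal.}
By \eqref{fbl} and \eqref{close}, for small $h_1$ the map $g=f^{-1}\circ\tilde f$ satisfies $|g(p)-p|\le r(p)/10$. We now fix the $h_i$ and allow constants to depend on them.

Almost everywhere on a lens, $D\tilde f=\operatorname{diag}(1/\kappa,\psi')$. So $D\tilde f$ has the form \eqref{cone} on all of $B_p$, with $s=\sigma(p)$. Therefore
\begin{equation}\label{tbl}
|\tilde f(q)-\tilde f(q')|\simeq\sigma(p)|q-q'|\qquad(q,q'\in B_p),
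\end{equation}
and the dilatation of $\tilde f$ in $\Omega$ is at most a constant $K_1(L)$.

The map $g$ sends $\Omega$ into $\Omega$ and fixes every other point. If $g(p)=g(q)$ with $p,q\in\Omega$, then $q\in B_p$, so $p=q$ by \eqref{tbl}. Next, $g$ is Lipschitz. Along segments contained in $\Omega$ this follows from \eqref{fbl} and \eqref{tbl}, and for other segments it follows from $|g(p)-p|\le r(p)/10$. Being injective, continuous, and proper, $g$ is a homeomorphism of $\R^2$. It has bounded dilatation in $\Omega$, and $Dg=I$ almost everywhere outside $\Omega$. Hence $g$ and $\tilde f=f\circ g$ are quasiconformal. The dilatation of $\tilde f$ is at most $\max\{K,K_1(L)\}=K$.

\medskip
\emph{Step 5: Comparing the weights.}
From now on constants may also depend on $K$. Let $z\in\Lambda_S$. We apply Lemma~\ref{match} to the points $z,\tilde f(z)$ and the scales $r(z),\sigma(z)r(z)$. By \eqref{lens}, its hypothesis holds with
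\[a_1=\min\{h_1l/N,\ \kappa m_1l\},\quad b_1=a_1/\kappa,\qquad b_2=m_1h_3l,\quad a_2=b_2/m,\]
where $m$ is the slope of $\psi$ on a grid interval containing $z_2$. We also have $r_{f(\Omega)}(f(z))\simeq\sigma(z)r(z)$ by \eqref{fbl}. Together with \eqref{coarse} and \eqref{close}, this yields
\begin{equation}\label{exact}
\ell(\tilde f(z),\sigma(z)\lambda)-\ell(z,\lambda)=E(z)+O(1)\qquad(0<\lambda\le r(z)).
\end{equation}

Let $\tilde E$ and $\tilde\sigma$ be the functions attached to $(\tilde f,\tilde\Omega)$. Given $p\in\tilde\Omega$, let $z$ be a nearest point outside $\tilde\Omega$, and put $\lambda=|p-z|$. By (a), $z$ lies in a lens and $p\in B_z$. By quasisymmetry and \eqref{tbl},
\[r_{\tilde f(\tilde\Omega)}(\tilde f(p))\simeq|\tilde f(p)-\tilde f(z)|\simeq\sigma(z)\lambda.\]
So \eqref{coarse} and \eqref{exact} give $\tilde E(p)=E(z)+O(1)=E(p)+O(1)$, with bounds independent of $\ep$. After decreasing $\ep_0$ we obtain $1/2\le\tilde\sigma/\sigma\le2$. With Step 3, this proves (b).

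Finally, let $F$ be as in (c). For distinct points $z,z'$ of one lens, \eqref{tbl} and \eqref{exact} give
\[\Delta_F(z,z')=\Delta_{\tilde f}(z,z')\simeq\sigma(z)e^{\ep E(z)}=1.\]
Given $p,q$ as in (c), some lens contains a point $z$ with $|z-p|\le\min\{|p-q|,r(p)/10\}$. This lens is connected and has diameter $\gtrsim r(p)\ge|p-q|$. So it contains a point $z'$ with $|z-z'|\simeq|p-q|$. Now (c) follows from Lemma~\ref{spread}.
\end{proof}

\subsection{Proof of Proposition~\ref{correct}}
Lemma~\ref{step} can only lower an entry. To raise the entries again we apply it to the inverse pair. Take $L=c^{40}$ and $K=\max\{K_0,K_1(L)\}$, and let $\ep_0$ be given by that lemma.

Start with a $c^{13}$-oblique pair, such as $(f_0,\Omega)$. Apply the lemma to the four entries in turn, with $\tau=c^{-17}$. This is allowed, because an entry still has lower bound at least $c^{-16}$ when its turn comes. Afterwards all entries have range $[c^{-21},c^{-13}]$.

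By \eqref{inverse}, the entries of the inverse pair now have range $[c^4,c^{29}]$. Apply the lemma to these four entries in turn, with $\tau=1$. Afterwards they have range $[c^{-4},c^4]$. Inverting once more gives a $c^{13}$-oblique pair, again by \eqref{inverse}. All the ranges that occurred lie in $[1/L,L]$, so this cycle of eight steps can be repeated indefinitely.

We obtain $K$-quasiconformal maps $f_k$ and open sets $\Omega=\Omega_0\supset\Omega_1\supset\cdots$ with $f_{k+1}=f_k$ outside $\Omega_k$. By (a), $r_k:=r_{\Omega_k}$ tends to $0$ pointwise. The maps $f_k$, $k\ge1$, agree on a lens. By Fact~\ref{qc}, a subsequence converges to a $K$-quasiconformal map $F$, and $F=f_k$ outside $\Omega_k$ for every $k$.

Let $p\in\Omega$ and $0<|p-q|\le r_0(p)$. Choose $k$ with $r_{k+1}(p)\le|p-q|\le r_k(p)$. If step $k+1$ was applied to $f_k$, then $\Delta_F(p,q)\simeq1$ by (c). If it was applied to $f_k^{-1}$, then quasisymmetry gives
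\[r_{F(\Omega_{k+1})}(F(p))\lesssim|F(p)-F(q)|\lesssim r_{F(\Omega_k)}(F(p)).\]
The same conclusion then follows from (c) and Lemma~\ref{spread}, both applied to $F^{-1}$.

For arbitrary distinct $p,q\in\overline\Omega$, the assumption on $\Omega$ provides $p'\in\Omega$ with $|p-p'|\lesssim|p-q|\lesssim r_0(p')$. One more application of Lemma~\ref{spread} finishes the proof.\qed

\section{Homogeneity and Quasi-Invertibility}\label{S4}

Throughout this section $\ep>0$ is smaller than a suitable absolute constant, and we identify $\R^2$ with the complex plane.

\subsection{Moving points and pairs of points}

\begin{proposition}\label{homog}
The space $(\R^2,d_\ep)$ is uniformly bi-Lipschitz homogeneous. Moreover, any ordered pair of distinct points can be sent to any other by a self-homeomorphism that multiplies all distances by the same number, up to a uniformly bounded factor.
\end{proposition}

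\begin{proof}
Let $\bar\ell(p,t)$ agree with $\ell(p,t)$ when $t$ is a power of two, and be affine in $\log t$ between consecutive powers. Put $\bar\ell(p,\infty)=0$. Then $|\bar\ell-\ell|\le1$ and $|t\,\partial_t\bar\ell|\le2$. For $T\in\{1/2,\infty\}$ consider the radial map
\[H_{p,T}(z)=p+(z-p)\exp\bigl(\ep\bar\ell(p,\min\{|z-p|,T\})-\ep\bar\ell(p,T)\bigr).\]
It is a $2$-quasiconformal homeomorphism that fixes $p$ and every point outside $B(p;T)$. Its differential is
\[DH_{p,T}(z)=\frac{|H_{p,T}(z)-p|}{|z-p|}\,\bigl(I+O(\ep)\bigr).\]
Write $R_\theta$ for the rotation by $\theta$.

To send $0$ to $p$, take $f_0(z)=H_{p,\infty}^{-1}(p+e^{i\pi/4}z)$ and $\Omega=\R^2\setminus\{0\}$. With $t=|f_0(z)-p|$, we have $E(z)=\ell(p,t)+O(1)$ by \eqref{coarse}, and $te^{\ep\bar\ell(p,t)}=|z|$. Hence $Df_0=\sigma\,(R_{\pi/4}+O(\ep))$. The pair is $100$-oblique, and Proposition~\ref{correct} gives a uniformly bi-Lipschitz map of $(\R^2,d_\ep)$ taking $0$ to $p$.

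For the second claim, we may use the first, together with multiplication by $2^{\pm1}$ and by $i$. It then suffices to find a uniformly bi-Lipschitz map that fixes $0$ and sends $a$ to $b$, where $1\le|a|,|b|\le2$ and $\theta=\arg(b/a)\in[\pi/4,3\pi/4]$. By passing through an intermediate point, we may assume instead that $\theta\in[\pi/8,3\pi/8]$. Take
\[f_0(z)=H_{b,1/2}^{-1}\Bigl(\frac ba\,H_{a,1/2}(z)\Bigr),\qquad\Omega=\R^2\setminus\{0,a\}.\]
Then $f_0(0)=0$ and $f_0(a)=b$.

We have $\ell(z,r_\Omega(z))=\ell(a,|z-a|)+O(1)$ on $\Omega$. Indeed, this is \eqref{coarse} if $|z-a|\le|z|$, and otherwise both sides are bounded. The same holds in the target, so
\[E(z)=\ell(b,|f_0(z)-b|)-\ell(a,|z-a|)+O(1).\]
Since $\ell(a,t)$ and $\ell(b,t)$ are bounded for $t\ge1/2$, the chain rule gives $Df_0=|b/a|\,\sigma\,(R_\theta+O(\ep))$. Again the pair is $100$-oblique, and Proposition~\ref{correct} applies.
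\end{proof}

\subsection{A quasi-inversion}

\begin{proposition}\label{invert}
The space $(\R^2,d_\ep)$ admits a quasi-inversion at $0$.
\end{proposition}

\begin{proof}
Let $A=(2,2)$ and $B=(-1,1)$, and let $T$ be the closed trapezoid with vertices $B,A,2A,2B$. Its images under the multiplicative group $\Gamma=\{2^ni^m:n,m\in\Z\}$ tile $\R^2\setminus\{0\}$ edge to edge. The side pairings are $z\mapsto2z$, from $[B,A]$ to $[2B,2A]$, and $z\mapsto iz/2$, from $[A,2A]$ to $[B,2B]$.

Let $P=(-2,2)$ and $P'=(3,4)$, and let $\Pi$ be the parallelogram that they span. Let $f_0:T\to\Pi$ send $B,A,2A,2B$ to $0,P',P+P',P$, respectively, and be affine on each side of the diagonal $[A,2B]$. Its two differentials are
\[\frac14\begin{pmatrix}5&-3\\2&10\end{pmatrix}\qquad\text{and}\qquad\frac14\begin{pmatrix}5&-9\\2&2\end{pmatrix}.\]
Extend $f_0$ to a Euclidean bi-Lipschitz homeomorphism of the plane.

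On the sides $[B,A]$, $[2B,2A]$, $[B,2B]$, and $[A,2A]$, the point $f_0(x,y)$ is, respectively,
\[(x+1,\,4y-4),\quad(x/2-1,\,2y-2),\quad(2x+2,\,2y-2),\quad(5-x,\,y+2).\]
By Lemma~\ref{match}, $\ell(f_0(z),\lambda)-\ell(z,\lambda)$ is bounded for $z\in\partial T$ and $\lambda>0$. By \eqref{coarse}, $E$ is bounded on $\Omega=\operatorname{int}T$. So $(f_0,\Omega)$ is $100$-oblique for small $\ep$. Proposition~\ref{correct} gives a $d_\ep$-bi-Lipschitz homeomorphism $F:T\to\Pi$ that equals $f_0$ on $\partial T$.

The point reflection $\nu(z)=P+P'-z$ is $d_\ep$-bi-Lipschitz on $\Pi$, again by Lemma~\ref{match}. Hence $\iota_0=F^{-1}\circ\nu\circ F$ is a $d_\ep$-bi-Lipschitz involution of $T$. The map $F$ conjugates the side pairings of $T$ to the translations by $P$ and $-P'$, and $\nu$ conjugates each translation to its inverse. Therefore $\iota_0(\gamma z)=\gamma^{-1}\iota_0(z)$ whenever $\gamma\in\Gamma$ and $z,\gamma z\in T$. The formula
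\[\iota(\gamma z)=\gamma^{-1}\iota_0(z)\qquad(\gamma\in\Gamma,\ z\in T)\]
thus defines a continuous involution of $\R^2\setminus\{0\}$, and $|\iota(p)|\simeq1/|p|$.

We claim that
\begin{equation}\label{upper}
d_\ep(\iota(p),\iota(q))\lesssim\frac{d_\ep(p,q)}{|p||q|}.
\end{equation}
Each $\gamma\in\Gamma$ multiplies $\delta$ by $|\gamma|$, so \eqref{upper} holds when $p$ and $q$ lie in one tile. If $|p-q|\le|p|/2$, the segment $[p,q]$ splits into boundedly many pieces that lie in single tiles. Each piece has $d_\ep$-diameter $\lesssim d_\ep(p,q)$, so \eqref{upper} follows from the triangle inequality. If $|p-q|>|p|/2$, then $d_\ep(p,q)\gtrsim|p|+|q|$, while the triangle inequality through $0$ bounds the left side by a multiple of $1/|p|+1/|q|$. This proves the claim.

Applying \eqref{upper} to $\iota(p)$ and $\iota(q)$ gives the reverse inequality. Since $d_\ep(0,p)\simeq|p|$, the map $\iota$ is a quasi-inversion.
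\end{proof}

\subsection{Passing to a geodesic distance}
The next lemma is a chain-counting argument. For related ways of undoing a snowflake, see \cite{TW} and \cite{Kin}.

\begin{lemma}\label{geodesic}
For some $a\ge1$, the function $d_\ep^{\,a}$ is comparable to a geodesic distance.
\end{lemma}

\begin{proof}
Write $d=d_\ep$. For $p\ne q$, let $N_{p,q}(\theta)$ be the least number of steps in a chain from $p$ to $q$ whose steps have length at most $\theta d(p,q)$. It is finite by connectedness. Let $N$ be this function for one fixed pair $p_0,q_0$ with $d(p_0,q_0)=1$.

Proposition~\ref{homog} gives $N(C\theta)\le N_{p,q}(\theta)\le N(\theta/C)$. Refining each step of a chain then shows that $N(\theta/2)\lesssim N(\theta)$. Hence $N_{p,q}\simeq N$, and refining again gives $N(\theta\theta')\lesssim N(\theta)N(\theta')$ for $\theta,\theta'\le1$.

Conversely, take a chain from $p_0$ to $q_0$ with steps at most $\theta\theta'$. Mark $p_0$, and successively mark the next point at distance at least $\theta$ from the previous mark. The marks, followed by $q_0$, form a chain with steps at most $2\theta$. So there are at least $\max\{1,N(2\theta)-1\}\gtrsim N(\theta)$ subchains between consecutive marks, and each has $\gtrsim N(\theta')$ steps.

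Thus $\log N(2^{-k})$ is additive in $k$ up to a bounded error. It follows that $N(\theta)\simeq\theta^{-a}$ for $\theta\le1$ and some $a$. The triangle inequality forces $a\ge1$.

Any chain $z_0,\dots,z_n$ can be refined, for small $\lambda$, to one with $\lesssim\lambda^{-a}\sum_i d(z_{i-1},z_i)^a$ steps of length at most $\lambda$. Hence $\sum_i d(z_{i-1},z_i)^a\gtrsim d(z_0,z_n)^a$. The infimum of these sums is therefore a proper distance $d'\simeq d^a$. The chains realizing $N_{p,q}(\theta)$ have $d'$-length $\lesssim d'(p,q)$, and their steps tend to $0$ with $\theta$. By the Arzel\`a--Ascoli theorem, $p$ and $q$ are joined by a curve of $d'$-length $\lesssim d'(p,q)$. The length distance of $d'$ is thus comparable to $d^a$, and it is geodesic by the Hopf--Rinow theorem.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{sphere}}

\begin{proof}[Proof of Theorem~\ref{main}]
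Let $X_\ep$ be the plane with the distance given by Lemma~\ref{geodesic}. It is proper and quasisymmetric to $\R^2$ by Lemma~\ref{metric}. The conclusions of Propositions~\ref{homog} and~\ref{invert} persist when the distance is raised to a power or replaced by a comparable one. This gives (1) and (2). Proposition~\ref{distinct} gives (3), the Euclidean case being $\ep'=0$.

By \cite[Theorem 1.8]{FL}, quoted in the introduction, $X_\ep$ is Ahlfors $Q$-regular for some $Q$. The H\"older estimate in Lemma~\ref{metric} and the inequality $a\ge1$ give $Q\le2/(1-\ep/\log2)$. Since $X_\ep$ is a plane, $Q\ge2$. If $Q=2$, then \cite[Theorem 1.3]{F14} would make $X_\ep$ bi-Lipschitz equivalent to $\R^2$, contrary to (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sphere}]
Let $d$ be the distance of $X_\ep$. Equip the sphere $X_\ep\cup\{\infty\}$ with a distance comparable to $d(p,q)/\bigl((1+d(0,p))(1+d(0,q))\bigr)$, as in \cite{BHX}. This changes cross-ratios by a bounded factor. So the maps of Propositions~\ref{homog} and~\ref{invert} extend to uniformly strongly quasi-M\"obius maps of the sphere.

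Any finite point can be sent to $0$, and then by $\iota$ to $\infty$. By Proposition~\ref{homog}, any two triples that begin with $\infty$ can be sent to one another. This proves $3$-point homogeneity with a uniform constant. Away from $\infty$, the sphere is locally bi-Lipschitz equivalent to $X_\ep$. By Theorem~\ref{main}(3), it is not bi-Lipschitz equivalent to a snowflake of the round sphere.
\end{proof}

\end{document}
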